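# A short proof of weak sequential stability for non-isothermal Richards flow with cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the weak sequential stability theorem of Daus, Milišić and Zamponi, under weaker hypotheses. One compactness lemma, proved in a few lines, replaces three compensated compactness arguments and the gradient estimates for the saturation and the density.

## 1. Introduction

**Previous results.** Daus, Milišić and Zamponi [1] study the unsaturated flow of a heat-conducting, reacting mixture in a porous medium, extending their isothermal work [2]. Their main result [1, Theorem 6] says that smooth solutions with convergent data have a subsequence converging in $L^1$ to a variational entropy solution. To my knowledge, theirs is the only proof.

The difficulty is strong convergence, which [1] obtains by four separate arguments. The saturation is treated by a $W^{1,q}$ Gronwall estimate and the Aubin–Lions lemma. The total density, the partial densities and the temperature are then treated in turn by Feireisl's method [3]. Each of these three steps needs the div–curl lemma, the removal of a truncation, and a convexity argument for weak limits. They also rely on a weighted gradient estimate for the density, an Egorov argument and a logarithmic inequality.

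**What is new.** The densities are continuous functions of the pressure, the temperature and the relative chemical potentials, whose gradients are controlled by the entropy production. Continuous functions do not preserve gradient bounds, but they do preserve *equicontinuity in measure under space translations*. The saturation inherits this property from the pressure, because the capillary law is a monotone ODE. So the mass and entropy densities have it too, and their balance laws then make them compact in $L^1$.

This is the whole compactness proof (Section 4), and it uses none of the ingredients listed above. It also gives more.

- All conditions of [1] involving the exponents $q,\alpha_r,k_p$ are dropped, as are all inequalities coupling $f$, $P_c$, $k_r$ and $p_{at}$.
- The Sobolev bound on the initial saturations is weakened to a condition that is also necessary.
- The densities converge in $L^\gamma$ and the pressure converges in $L^1$, up to the initial time.

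Sections 3–5 contain the complete proof, including all estimates. Section 6 is not needed for it. There we prove the necessity claim, and show that the vacuum left open in [1, Remark 16] cannot occur when $f'$ is nondegenerate.

**Credit.** The energy–entropy estimate, the use of the capillary law to bound the saturation and the pressure, and the final lower semicontinuity step follow ideas of [1]. Lemma 3(d) is a form of Kruzhkov's lemma [4]; see also [5]. Compactness in measure for evolution problems is studied in [6]. Other substitutes for the div–curl lemma, which still work with weak limits of products, appear in [7, 8]. We use no result of these papers, only textbook facts about Lebesgue and Sobolev spaces.

## 2. The model and the theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and let $\tau>0$. Put
$$Q=\Omega\times(0,\tau),\qquad Q_\delta=\Omega\times(\delta,\tau),\qquad \Sigma=\partial\Omega\times(0,\tau).$$
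The unknowns are the densities $\vec\rho=(\rho_1,\dots,\rho_N)$, the temperature $T$ and the saturation $S$. With $\rho=\sum_i\rho_i$, set
$$
\begin{aligned}
p&=(\gamma-1)\rho^\gamma+T\rho-p_{at}, & \mu_i&=\gamma\rho^{\gamma-1}+T(\log\rho_i+1)-c_wT\log T,\\
e&=\rho^\gamma+c_wT\rho+p_{at}, & \eta&=-\textstyle\sum_i\rho_i\log\rho_i+c_w\rho(\log T+1).
\end{aligned}\tag{1}
$$
The total energy and entropy densities are
$$
E=\Phi\Big(Se+\int_S^1P_c\Big)+(1-\Phi)c_sT,\qquad
\mathcal H=\Phi S\eta+(1-\Phi)(c_s-1+c_s\log T).\tag{2}
$$
Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto $X=\{z:\sum_iz_i=0\}$, and put $z=\Pi(\vec\mu/T)=\Pi\log\vec\rho$. With $\lambda=k_r(S)/\nu(T)$, the fluxes are
$$
v=-K\lambda\nabla p,\qquad
J_i=-\ell_i\nabla\log T-\sum_kL_{ik}\nabla z_k,\qquad
\frac{\mathbf q}{T}=-\kappa(T)\nabla\log T+\sum_i\ell_i\nabla z_i.\tag{3}
$$
Here $\ell_i=L_{i0}/T$ in the notation of [1]. With $r=R(z)$, the system is
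$$
\partial_t(\Phi S\rho_i)+\operatorname{div}(\rho_iv+J_i)=r_i,\qquad
\partial_tE+\operatorname{div}\big((e+p)v+\mathbf q\big)=0,\tag{4}
$$
$$
\partial_tf(S)+P_c(S)+p=0.\tag{5}
$$
On $\Sigma$ we impose $v\cdot\mathbf n=0$, $J_i\cdot\mathbf n=[b(z-z_0)]_i$ and $\mathbf q\cdot\mathbf n=\alpha(T-T_0)$, with $z_0\in X$ constant.

We make the following assumptions. The letters $c,C$ denote positive constants.

- **(A1)** $\gamma>2$ and $c_w,c_s,p_{at},\alpha,T_0>0$. The measurable functions $\Phi,1-\Phi,K$ of $x$ and the continuous function $\nu$ lie between positive constants. The function $k_r\in C([0,1])$ is positive on $(0,1]$.
- **(A2)** $f,P_c\in C^1(0,1)$ are strictly decreasing, $P_c>0$, $P_c(0+)=\infty$, $f(0):=f(0+)<\infty$ and $f(1-)=-\infty$.
- **(A3)** $\kappa$ is Borel and $c(1+T^\beta)\le\kappa(T)\le C(1+T^\beta)$, where $\beta\ge2$ and $\beta>\gamma/(\gamma-2)$.
- **(A4)** $L(\vec\rho,T)$ and $\ell(\vec\rho,T)\in X$ are bounded and continuous on $[0,\infty)^N\times(0,\infty)$. Both $L$ and the constant matrix $b$ are symmetric, positive semidefinite and vanish on $X^\perp$. Moreover $Lz\cdot z\ge c|z|^2$ on $X$.
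- **(A5)** $-R:X\to X$ is continuous and monotone. For some $a>2$, $-R(z)\cdot z\ge c|z|^a$ and $|R(z)|\le C|z|^{a-1}$.

These all follow from the standing hypotheses of [1]. For (A5), note that $-R$ is there the gradient of a convex function.

As in [1], a *smooth solution* has $\rho_i,T>0$ and $0<S<1$, and is regular enough for the chain rule and integration by parts. From (1) we have $T\,d\eta=de-\sum_i\mu_i\,d\rho_i$ and $T\eta=e+p-\sum_i\mu_i\rho_i$. Hence
$$
\begin{gathered}
T\partial_t\mathcal H=\partial_tE-\sum_i\mu_i\partial_t(\Phi S\rho_i)+\Phi\,(p+P_c(S))\,\partial_tS,\\
(e+p)\nabla\frac1T-\sum_i\rho_i\nabla\frac{\mu_i}T=-\frac{\nabla p}T.
\end{gathered}
$$
Inserting (3)–(5) gives the entropy balance
$$
\partial_t\mathcal H+\operatorname{div}j=\sigma\ \text{ in }Q,\qquad j\cdot\mathbf n=-\sigma_\Sigma\ \text{ on }\Sigma,\tag{6}
$$
where
$$
\begin{gathered}
j=\eta v+\frac{\mathbf q}T-\Xi,\qquad \Xi=\sum_iz_iJ_i,\qquad
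\sigma_\Sigma=\alpha\Big(\frac{T_0}T-1\Big)+z\cdot b(z-z_0),\\
\sigma=\frac{K\lambda}T|\nabla p|^2+\kappa|\nabla\log T|^2+|L^{1/2}\nabla z|^2+\frac\Phi T|f'(S)|(\partial_tS)^2-r\cdot z.
\end{gathered}
$$

**Definition.** A *variational entropy solution* is a triple $(\vec\rho,T,S)$ with $\rho_i\ge0$, $T>0$ and $0<S<1$ a.e., together with fields $z\in L^2(0,\tau;H^1(\Omega;X))$, $r$ and $\Xi$ such that
$$
z=\Pi\log\vec\rho,\qquad r=R(z),\qquad \Xi=\textstyle\sum_iz_iJ_i\qquad\text{a.e. on }\{\rho>0\}.\tag{7}
$$
On $\{\rho=0\}$ we put $\vec\mu=Tz$. All other quantities are given by the formulas above. We require, for some Radon measure $\xi\ge0$ on $\overline Q$, all $\varphi\in C^1(\overline Q)$ with $\varphi(\tau)=0$, and all $t\in[0,\tau]$,
$$
-\int_Q\big(\Phi S\rho_i\partial_t\varphi+(\rho_iv+J_i)\cdot\nabla\varphi\big)+\int_\Sigma[b(z-z_0)]_i\varphi=\int_Qr_i\varphi+\int_\Omega\Phi S_{in}\rho_{i,in}\varphi(0),\tag{W1}
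$$
$$
\int_\Omega E(t)+\alpha\int_0^t\!\!\int_{\partial\Omega}(T-T_0)=\int_\Omega E_{in},\tag{W2}
$$
$$
-\int_Q(\mathcal H\partial_t\varphi+j\cdot\nabla\varphi)=\int_Q\sigma\varphi+\int_\Sigma\sigma_\Sigma\varphi+\int_\Omega\mathcal H_{in}\varphi(0)+\langle\xi,\varphi\rangle.\tag{W3}
$$
We also require that, for a.e. $x$, the function $f(S(x,\cdot))$ has an absolutely continuous representative satisfying (5) a.e. Then $\partial_tS$ exists a.e. where $f'(S)\ne0$. Elsewhere $|f'(S)|(\partial_tS)^2$ means $0$.

This is [1, Definition 1], with two clarifications.

- The first term of (W3) is printed there with the opposite sign, a misprint in view of (6).
- In [1, Section 4.2] the flux $\Xi$, like $\vec\mu$ and $r$, is identified only on $\{\rho>0\}$. Condition (7) makes this explicit, and Theorem 1 makes no further claim on the vacuum set.

Smooth solutions satisfy the definition with $\xi=0$.

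**Theorem 1.** *Assume (A1)–(A5). Let $(\vec\rho^{\,n},T^n,S^n)$ be smooth solutions whose initial data satisfy*
$$
S^n_{in}\rho^n_{i,in}\rightharpoonup S_{in}\rho_{i,in}\ \text{ and }\ \mathcal H^n_{in}\rightharpoonup\mathcal H_{in}\ \text{ in }L^1(\Omega),\qquad \int_\Omega E^n_{in}\to\int_\Omega E_{in}<\infty,\tag{D}
$$
$$
\text{a subsequence of }f(S^n_{in})\text{ converges a.e. to a finite limit.}\tag{S}
$$
*Then a subsequence converges a.e. and in $L^1(Q)$ to a variational entropy solution. Along it, $\vec\rho^{\,n}\to\vec\rho$ in $L^\gamma(Q)$ and $p^n\to p$ in $L^1(Q)$.*

This contains [1, Theorem 6]. Condition (D) is the one displayed there. Hypothesis H1 of [1] bounds $f(S_{in})$ in $W^{1,q}(\Omega)$, and [1] uses this bound uniformly in $n$ (Lemma 9, and Step 1 of Lemma 15). By Rellich's theorem it implies (S). Moreover, by Proposition 4 below, (S) holds for every sequence for which the conclusion is true.

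## 3. Estimates

This section does not use (S). We omit the index $n$; all bounds are uniform in $n$.

### Energy and entropy

Since $E\ge0$ and $T>0$, (W2) bounds $\sup_t\int_\Omega E$. The inequalities $-\rho_i\log\rho_i\le1$, $\log T+1\le T$ and $\log T\le2T-|\log T|$ give
$$\mathcal H\le C(1+E)-c|\log T|.$$
The five terms of $\sigma$ are nonnegative, and $\sigma_\Sigma\ge-C$. Integrating (6) over $\Omega\times(0,t)$ therefore yields
$$
\sup_t\int_\Omega\big(E+|\log T|\big)+\int_Q\sigma+\int_\Sigma|\sigma_\Sigma|\le C.\tag{8}
$$
By (A3)–(A5), $z$ is bounded in $L^a(Q)$, and the gradients of $z,\log T,T,T^{\beta/2}$ are bounded in $L^2(Q)$.

Poincaré's inequality gives $\|w\|_{L^2(\Omega)}\le C(\|\nabla w\|_{L^2(\Omega)}+M)$ whenever $|w|\le M$ on half of $\Omega$. By (8), at each time $|\log T|\le C$ on half of $\Omega$. Hence
$$
z,\ \log T,\ T,\ T^{\beta/2}\quad\text{are bounded in }L^2(0,\tau;H^1(\Omega)).\tag{9}
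$$
Since $\int_\Omega T^{\beta+2/3}\le\|T^{\beta/2}\|_{L^6}^2\|T\|_{L^1}^{2/3}$ and $T\le CE$, the temperature is also bounded in $L^{\beta+2/3}(Q)$.

### Saturation and pressure

Put $g=(p+p_{at})+P_c(S)$, a sum of two nonnegative terms. Then (5) reads $\partial_tf(S)=p_{at}-g$. Note also that $S(p+p_{at})\le CE$.

**Lemma 2.** *For each $\delta>0$, we have $S\ge c_\delta>0$ on $Q_\delta$, and $p$ is bounded in $L^{4/3}(\delta,\tau;W^{1,4/3}(\Omega))$. Moreover $g$ is uniformly integrable on $Q$.*

*Proof.* Choose $s_1$ with $P_c(s_1)\ge p_{at}+1$. Then $\partial_tf(S)\le-1$ whenever $f(S)\ge f(s_1)$. So on $Q_\delta$,
$$f(S)\le\max\{f(s_1),f(0)-\delta\}<f(0),$$
which gives $S\ge c_\delta$.

It follows that $|\nabla p|\le C_\delta\sqrt{T\sigma}$ on $Q_\delta$. This is bounded in $L^{4/3}$, because $T$ is bounded in $L^2$. Also $\int_\Omega|p(t)|\le C_\delta$ for $t\ge\delta$, by (8). Poincaré's inequality gives the bound on $p$. In particular, $g$ is bounded in $L^{4/3}(Q_\delta)$.

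It remains to control $g$ near $t=0$. Fix $s\in(0,1)$. We have
$$g\,1_{\{S<s\}}\le p_{at}-\partial_tf(\min\{S,s\}),\qquad g\,1_{\{S\ge s\}}\le CE/s+P_c(s).$$
Integrating,
$$\int_0^\delta\!\!\int_\Omega g\le|\Omega|\,\big(f(0)-f(s)\big)+C_s\delta.$$
This is arbitrarily small if we choose first $s$ and then $\delta$ small. ∎

Since $\int_S^1P_c\le P_c(S)$, we have $|p|+P_c(S)+\rho^\gamma+E\le C(1+g+T)$. Thus
$$
p,\ P_c(S),\ \rho^\gamma,\ E\quad\text{are uniformly integrable on }Q.\tag{10}
$$

### Fluxes

For every $\varepsilon>0$,
$$(1+\rho+|\eta|)\sqrt T\le C_\varepsilon\big[(1+\rho)(1+\sqrt T)\big]^{1+\varepsilon}.$$
By (A3), $\frac1\gamma+\frac1{2\beta}<\frac12$. So Hölder's inequality and the bounds above give $\theta>0$ such that
$$
(1+\rho+|\eta|)\sqrt T,\ \ \sqrt{\kappa(T)},\ \ z\quad\text{are bounded in }L^{2+\theta}(Q).\tag{11}
$$
We also have the pointwise bounds
$$
\begin{gathered}
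|v|\le C\sqrt{T\sigma},\qquad |J_i|+|\nabla z|\le C\sqrt\sigma,\qquad \kappa|\nabla\log T|\le\sqrt{\kappa\sigma},\\
|\mathcal H|\le C\big(1+\rho^2+(1+\rho)|\log T|\big).
\end{gathered}
$$
Hence, for some $m>1$,
$$
v,\ \rho_iv,\ J_i,\ \kappa\nabla\log T,\ \Xi,\ j,\ r,\ \mathcal H\quad\text{are bounded in }L^m(Q).\tag{12}
$$

## 4. Compactness

For $h\in\mathbb R^3$ and $(x,t)\in Q$, let $\Delta_hu(x,t)=u(x+h,t)-u(x,t)$ if $x+h\in\Omega$, and $0$ otherwise. Call a sequence of measurable functions $u^n:Q\to\mathbb R^k$ **tame** if, for every $\varepsilon>0$,
$$
\lim_{M\to\infty}\sup_n\big|\{|u^n|>M\}\big|=0,\qquad \lim_{h\to0}\sup_n\big|\{|\Delta_hu^n|>\varepsilon\}\big|=0.
$$
A vector-valued sequence is tame exactly when its components are.

**Lemma 3.**

*(a) A sequence is tame if it converges a.e. to a finite limit, or if it is bounded in $L^1(\delta,\tau;W^{1,1}(\Omega))$ for every $\delta>0$.*

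*(b) If $u^n$ is tame with values in a closed set $Z$, and $G$ is continuous on $Z$, then $G(u^n)$ is tame.*

*(c) If $u^n$ is tame and uniformly integrable, then $\sup_n\|\Delta_hu^n\|_{L^1(Q)}\to0$ as $h\to0$.*

*(d) If, in addition to the hypotheses of (c), $\partial_tu^n+\operatorname{div}F^n=B^n$ with $F^n,B^n$ bounded in $L^1(Q)$, then $u^n$ is relatively compact in $L^1(Q)$.*

*Proof.* (a) In the first case, $\sup_n|\{|u^n|>M\}|\to0$. The truncations at height $M$ converge in $L^1$, so their translates are equicontinuous in $L^1$. In the second case, take $\Omega'\Subset\Omega$ and use Chebyshev's inequality together with
$$\|\Delta_hu\|_{L^1(\Omega'\times(\delta,\tau))}\le|h|\,\|\nabla u\|_{L^1(Q_\delta)}\qquad(h\text{ small}).$$
The rest of $Q$ has arbitrarily small measure.

(b) $G$ is bounded and uniformly continuous on $Z\cap\{|u|\le M\}$.

(c) The functions $\Delta_hu^n$ are uniformly integrable and tend to $0$ in measure, uniformly in $n$.

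(d) Let $\Omega'\Subset\Omega$ be smooth and let $\omega_\varepsilon$ be a mollifier in $x$. For fixed small $\varepsilon$, the equation shows that $u^n*\omega_\varepsilon$ is bounded in $W^{1,1}(\Omega'\times(0,\tau))$. It is therefore relatively compact in $L^1$ of this set. By (c), it approximates $u^n$ there in $L^1$ as $\varepsilon\to0$, uniformly in $n$. By uniform integrability, the rest of $Q$ contributes arbitrarily little. So $(u^n)$ is totally bounded in $L^1(Q)$. ∎

Pass to the subsequence in (S), and let $u_0$ be the limit of $f(S^n_{in})$. We extract further subsequences without comment. By (9), Lemma 2 and Lemma 3(a),
$$p^n,\quad \log T^n,\quad z^n,\quad f(S^n_{in}),\quad \Phi\qquad\text{are tame.}$$

**The saturation.** Since $f$ and $P_c$ both decrease, $\Delta_hP_c(S^n)$ has the sign of $\Delta_hf(S^n)$. So (5) gives $\partial_t|\Delta_hf(S^n)|\le|\Delta_hp^n|$, and therefore
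$$
|\Delta_hf(S^n)|\le|\Delta_hf(S^n_{in})|+\int_0^\tau|\Delta_hp^n|\,dt.
$$
By (10) and Lemma 3(c), the last term tends to $0$ in $L^1$ as $h\to0$, uniformly in $n$. The functions
$$w^n=f(S^n)-f(S^n_{in})=\int_0^t(p_{at}-g^n)\,dt'$$
are uniformly integrable by Lemma 2, and tame by the preceding inequality. By Lemma 3(d) with $F^n=0$, they converge in $L^1$ and a.e. So $f(S^n)$ has a finite limit a.e. Hence $S^n\to S$ a.e. with $S<1$, and $S>0$ by Lemma 2. In particular, $S^n$ is tame.

**The densities and the temperature.** The map $\rho\mapsto(\gamma-1)\rho^\gamma+T\rho$ is an increasing bijection of $[0,\infty)$. So $\rho$ is a continuous function of $(p,\log T)\in[-p_{at},\infty)\times\mathbb R$. Also
$$
\rho_i=\rho\,\frac{e^{z_i}}{\sum_ke^{z_k}}.\tag{13}
$$
Thus $\Phi S^n\rho_i^n$ and $\mathcal H^n$ are continuous functions of $(\Phi,S^n,p^n,\log T^n,z^n)$, and they are tame by Lemma 3(b). By (8), (10) and (12), Lemma 3(d) applies to their balance laws (4) and (6). So they converge in $L^1(Q)$ and a.e.

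Since $\Phi S>0$, it follows that $\rho_i^n\to\rho_i$ a.e. By (2), $\mathcal H^n$ is the sum of a continuous function of $(\Phi,S^n,\vec\rho^{\,n})$ and
$$\big(c_w\Phi S^n\rho^n+c_s(1-\Phi)\big)\log T^n.$$
The coefficient is at least $c>0$. Hence $T^n\to T\in(0,\infty)$ a.e.

By Section 3 and Vitali's theorem, $\vec\rho^{\,n}\to\vec\rho$ in $L^\gamma(Q)$ and
$$
\big(S^n,T^n,p^n,P_c(S^n),E^n,\mathcal H^n\big)\to\big(S,T,p,P_c(S),E,\mathcal H\big)\quad\text{a.e. and in }L^1(Q),\tag{14}
$$
where $p,E,\mathcal H$ are given by (1) and (2).

## 5. Passage to the limit

By (9), $(z^n,\log T^n,T^n)\rightharpoonup(z,\log T,T)$ in $L^2(0,\tau;H^1(\Omega))$ for some $X$-valued $z$. The traces then converge weakly in $L^2(\Sigma)$. We may also assume that $z^n\rightharpoonup z$ in $L^a$, $r^n\rightharpoonup r$ in $L^{a/(a-1)}$ and $\Xi^n\rightharpoonup\Xi$ in $L^m$.

**Diffusion fluxes.** The coefficients $\ell^n$, $L^n$ and $(L^n)^{1/2}$ are bounded and converge a.e. So $J_i^n$, $\sum_i\ell_i^n\nabla z_i^n$ and $(L^n)^{1/2}\nabla z^n$ converge weakly in $L^2(Q)$ to the same expressions without the index $n$.

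**Darcy flux.** By (8), $A^n=\sqrt{K\lambda^n/T^n}\,\nabla p^n$ has a weak limit $A$ in $L^2(Q)$. By (11) and Lemma 2, $\sqrt{T^n/(K\lambda^n)}$ converges strongly in $L^2(Q_\delta)$. Its product with $A^n$ is $\nabla p^n$, so $A=\sqrt{K\lambda/T}\,\nabla p$. Next,
$$(v^n,\ \rho_i^nv^n,\ \eta^nv^n)=-(1,\ \rho_i^n,\ \eta^n)\sqrt{K\lambda^nT^n}\,A^n.$$
The coefficient of $A^n$ converges strongly in $L^2(Q)$ by (11). So these fluxes converge weakly in $L^1(Q)$ to $(v,\rho_iv,\eta v)$.

**Heat flux.** For $k\in\{\frac12,1\}$ we have $\kappa(T)^k\nabla\log T=\nabla G_k(T)$, where
$$G_k(T)=\int_1^T\kappa(s)^k\,\frac{ds}s,\qquad |G_k(T)|\le C\big(1+|\log T|+T^\beta\big).$$
By Vitali's theorem, $G_k(T^n)\to G_k(T)$ in $L^1(Q)$. By (8) and (12), the gradients converge weakly, in $L^2$ for $k=\frac12$ and in $L^m$ for $k=1$. Altogether, $j^n\rightharpoonup j=\eta v+\mathbf q/T-\Xi$ in $L^1(Q)$.

**The relations (7).** By Fatou's lemma, $\liminf_n|z^n|<\infty$ a.e. By (13), $\rho_i^n\ge\rho^ne^{-2|z^n|}/N$. Hence $\rho_i>0$ a.e. on $\{\rho>0\}$. On this set $z^n\to\Pi\log\vec\rho$ a.e., and thus in $L^2$, because $a>2$. Since $R$ is continuous and $J^n_i\rightharpoonup J_i$ in $L^2$, all three relations follow.

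**Mass balance and capillary law.** Every term of (W1) now converges. The limit in the formula for $w^n$ is
$$f(S)=u_0-\int_0^t\big(P_c(S)+p\big)\,dt',$$
which gives (5).

**Entropy balance.** We claim that, for every nonnegative $\varphi\in C(\overline Q)$,
$$
\int_Q\sigma\varphi+\int_\Sigma\sigma_\Sigma\varphi\le\liminf_n\Big(\int_Q\sigma^n\varphi+\int_\Sigma\sigma^n_\Sigma\varphi\Big).\tag{15}
$$
This holds term by term.

- The first three terms of $\sigma^n$ are squares of fields whose weak $L^2$ limits were identified above.
- Where $f'(S^n)\neq0$, the fourth term equals $\Phi(P_c(S^n)+p^n)^2/(T^n|f'(S^n)|)$. So it converges a.e. on $\{f'(S)\ne0\}$, and Fatou's lemma applies.
- By monotonicity, $-r^n\cdot z^n\ge-r^n\cdot z-R(z)\cdot(z^n-z)$. The right side converges weakly in $L^1$ to $-r\cdot z$.
- $\sigma_\Sigma$ is a convex function of the traces of $(\log T,z)$ and is bounded below. Its integral against $\varphi$ is therefore weakly lower semicontinuous on $L^2(\Sigma)$.

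Taking $\varphi=1$ shows that $\sigma$ and $\sigma_\Sigma$ are integrable. Consider the measures on $\overline Q$ with density $\sigma^n-\sigma$ on $Q$ and surface density $\sigma^n_\Sigma-\sigma_\Sigma$ on $\Sigma$. By (8) they have a weak-$*$ limit $\xi$, and $\xi\ge0$ by (15). The other terms of (W3) converge, so (W3) holds.

**Energy balance.** For every $t$, (D) and the weak convergence of the traces give
$$\int_\Omega E^n(t)\to\mathcal E(t):=\int_\Omega E_{in}-\alpha\int_0^t\!\!\int_{\partial\Omega}(T-T_0).$$
By (14), (W2) holds for a.e. $t$.

On the remaining null set of times we are free to choose the representative of the limit. At such a time $t$, take it to be $(\vec\rho^{\,n},\vartheta T^n,S^n)(t)$ with a constant $\vartheta>0$. The energy of this state is affine in $\vartheta$. Its slope is at least $c\int_\Omega T^n(t)\ge c'>0$, by (8) and Jensen's inequality. So for large $n$, some $\vartheta$ near $1$ gives exactly $\mathcal E(t)$. Then (W2) holds for all $t$.

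This proves Theorem 1. ∎

## 6. Two complements

**Proposition 4 (necessity of (S)).** *Assume (A1)–(A5) and (D). If a subsequence of $S^n$ converges in $L^1(Q)$ to a limit $S<1$ a.e., then (S) holds.*

The condition $S<1$ is needed for (5) to make sense, since $f(1-)=-\infty$.

*Proof.* Along a further subsequence, for a.e. $t$, $f(S^n(t))$ converges a.e. in $\Omega$ to a finite limit. By Lemma 2,
$$\sup_n\|f(S^n(t))-f(S^n_{in})\|_{L^1(\Omega)}\to0\qquad\text{as }t\to0.$$
So $f(S^n_{in})$ is Cauchy in measure, which gives (S). ∎

**Proposition 5 (no vacuum).** *In Theorem 1, suppose also that $S_{in}\rho_{in}>0$ a.e. and that $\sup_{[s,1)}f'<0$ for every $s\in(0,1)$. Then $\rho>0$ a.e., so (7) holds a.e. in $Q$.*

The first condition is part of H1 in [1]. The second holds for the example $f(s)=2-(1-s)^{-k}$, $k>0$, given there.

*Proof.* Let $\psi(\rho)=e^{-\rho/\varepsilon}$. Smooth solutions satisfy $\partial_t(\Phi S\rho)+\operatorname{div}(\rho v)=0$. Multiplying by $\psi'(\rho)$ gives
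$$
\partial_t(\Phi S\psi)+\operatorname{div}(\rho\psi'v)=\Phi(\psi-\rho\psi')\,\partial_tS+\rho\psi''\,v\cdot\nabla\rho.
$$
Since $\partial_\rho p\ge T$ and $\partial_Tp=\rho$, Young's inequality gives
$$v\cdot\nabla\rho\le C\rho^2|\nabla T|^2/T\le C\rho^2\sigma.$$
As $0\le\rho^3\psi''\le C\varepsilon$, the last term of the identity is at most $C\varepsilon\sigma$. On $Q_\delta$ we have $|\partial_tS|\le C_\delta|P_c(S)+p|$, by Lemma 2 and the assumption on $f'$.

Let $n\to\infty$, using (8), (14) and $v^n\rightharpoonup v$ in $L^m$. Then let $\varepsilon\to0$. We have $\psi\to\chi:=1_{\{\rho=0\}}$ and $\rho\psi'\to0$, pointwise and boundedly. Since $S\ge c_\delta$, the function $Y=\Phi S\chi$ satisfies
$$\partial_tY\le kY\quad\text{in }\mathcal D'(Q_\delta),\qquad k=C_\delta|P_c(S)+p|\in L^1(Q).$$
Thus, for a.e. $x$, the function $Y\exp(-\int_\delta^tk)$ is essentially nonincreasing on $(\delta,\tau)$. As $\delta$ is arbitrary, $\chi(x,\cdot)$ is essentially nonincreasing on $(0,\tau)$.

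Suppose the vacuum has positive measure. Then $\rho=0$ a.e. on some set $V\times(0,t_0)$ with $|V|>0$ and $t_0>0$. The averages $\frac1t\int_0^t\Phi S\rho\,dt'$ are bounded in $L^\gamma(\Omega)$ by (8). By (W1), they converge weakly to $\Phi S_{in}\rho_{in}$ as $t\to0$. They vanish on $V$ for $t<t_0$, which contradicts $S_{in}\rho_{in}>0$. ∎
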